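\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}

\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}

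\title[Fibrations in Fano $4$-folds with $\rho>9$]{Fibrations in Fano $4$-folds with $\rho>9$,\\ and a product theorem for Fano $5$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Casagrande, a smooth complex Fano $4$-fold with Picard number $\rho>9$ is a product of surfaces. We extend this theorem to varieties of arbitrary dimension, with the same threshold. Let $X$ be smooth and projective, and let $f\colon X\to Y$ be a contraction such that $-K_X$ is $f$-ample and the generic fiber is a $4$-fold with $\rho>9$. We prove that, after a finite \'etale base change, a fixed del Pezzo surface splits off $X$ as a direct factor. No base change is needed if $X$ is Fano.

We also prove that a Fano $5$-fold with $\rho>10$ and a non-constant morphism to $\pr^1$ is the product of a surface and a $3$-fold. Both thresholds are optimal, and each of the two statements contains the theorem on $4$-folds.
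\end{abstract}

\maketitle

\section{Introduction}
\noindent In low dimension, a smooth complex Fano variety $X$ with large Picard number $\rho_X$ is a product. For $3$-folds this goes back to Mori and Mukai \cite{MM81}: if $\rho_X>5$, then $X$ is the product of $\pr^1$ and a del Pezzo surface. For $4$-folds, after the results of \cite{Cas24} and \cite{CS24}, the exact threshold was found by Casagrande.

\begin{thm}[\cite{Cas25}, Th.~1.1]\label{source}
Every smooth Fano $4$-fold with $\rho>9$ is a product of two del Pezzo surfaces.
\end{thm}

The number $9$ cannot be lowered. Non-product examples with $\rho=9$ are the Fano model of the blow-up of $\pr^4$ at eight points \cite{CCF19}, and the blow-ups of cubic $4$-folds along eight planes recently constructed by Secci \cite{Sec26}. In this paper we strengthen Th.~\ref{source} by removing the restriction on the dimension of $X$: only the fibers of a contraction are required to be $4$-dimensional.

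A contraction $f\colon X\to Y$ is \emph{$K$-negative} if $-K_X$ is $f$-ample. As in \cite{Cas25}, we write $d_f$ for the Picard number of its generic fiber, a variety over $\C(Y)$.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety and $f\colon X\to Y$ a $K$-negative contraction with $\dim X-\dim Y=4$ and $d_f>9$.

Then there are a finite \'etale cover $\w{Y}\to Y$, a del Pezzo surface $S$ with $\rho_S\geq 5$, and a $K$-negative contraction $Z\to\w{Y}$ with $Z$ smooth, such that
$$X\times_Y\w{Y}\cong S\times Z\quad\text{over }\w{Y}.$$
If $d_f>13$, we can take $Z=S'\times Z'$, with $S'$ a del Pezzo surface and $Z'\to\w{Y}$ birational. If $X$ is Fano, then $\w{Y}=Y$.
\end{thm}

When $Y$ is a point, this is Th.~\ref{source}. When $\dim Y>0$, Th.~\ref{source} describes the smooth fibers one at a time, and leaves the two factors free to vary and to degenerate. Th.~\ref{main} says that one factor is constant and splits off globally. In particular it is a factor of every fiber, including the singular ones and those of dimension greater than $4$. The threshold is optimal in every dimension (Ex.~\ref{exsharp}).

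Our second result has a hypothesis on $\rho_X$ itself.

\begin{thm}\label{five}
Let $X$ be a smooth Fano $5$-fold with $\rho_X>10$, having a non-constant morphism to $\pr^1$. Then $X\cong S\times Z$, where $S$ is a del Pezzo surface with $\rho_S\geq 5$.

In particular $\rho_X\leq 19$, and if $\rho_X>14$, then $X\cong S\times S'\times\pr^1$.
\end{thm}

This is optimal too, and applied to the product of a $4$-fold with $\pr^1$ it gives back Th.~\ref{source}. For \emph{quasi-elementary} contractions, those with $d_f=\rho_X-\rho_Y$, we get optimal thresholds up to dimension $7$.

\begin{corollary}\label{seven}
Let $X$ be a smooth Fano variety of dimension $n\in\{5,6,7\}$, having a quasi-elementary contraction $X\to Y$ with $n-4\leq\dim Y\leq 3$. If $\rho_X$ is greater than $10$, $13$, $14$ respectively, then $X\cong S\times Z$, where $S$ is a del Pezzo surface with $\rho_S\geq 5$.
\end{corollary}

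The closest earlier results in arbitrary dimension are the product theorems of Casagrande \cite{Cas08,Cas12} and Romano \cite{Rom19}. There the large Picard number comes from the base of a contraction, from the Lefschetz defect, or from the reducible fibers of a conic bundle. Here it comes from the generic fiber.

Two limitations should be stated. We use Th.~\ref{source} and do not give a new proof of it. Moreover, we are not able to remove the morphism to $\pr^1$ from Th.~\ref{five}, see Question \ref{q5}.

Besides Th.~\ref{source}, the proofs rest on two further results, valid in every dimension.

\medskip

\noindent{\bf Del Pezzo fibrations.} We show that a fibration in del Pezzo surfaces, defined only on an open subset of $X$, becomes a global product after a finite \'etale base change as soon as its generic fiber has Picard number at least $5$ (Th.~\ref{split}). This also applies to \emph{rational contractions} of a Fano variety, namely compositions of flips and a contraction.

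\begin{thm}\label{rational}
Let $X$ be a smooth Fano variety and $f\colon X\dasharrow Y$ a rational contraction, and set $r:=\dim X-\dim Y$. Assume one of the following:
\begin{enumerate}[$(i)$]
\item $r=2$ and $d_f>4$;
\item $r=3$ and $d_f>5$;
\item $r=4$, $d_f>9$, and the anticanonical model of $f$ (see \ref{mmp}) has smooth general fiber. The last condition holds if $f$ is regular and proper on a non-empty open subset of $X$.
\end{enumerate}
Then $X\cong S\times Z$, where $S$ is a del Pezzo surface with $\rho_S\geq 5$.
\end{thm}

For $4$-folds with $\rho_X\geq 7$, cases $(i)$ and $(ii)$ are covered by \cite[Th.~1.7]{Cas25}, whose proof goes through the classification results of \cite{CS24}. From \cite{Cas25} we borrow the idea of finding a conic bundle on the generic fiber, together with the lemma that provides it.

\medskip

\noindent{\bf Reducible fibers over $\pr^1$.} To deduce Th.~\ref{five} from Th.~\ref{main} we have to compare $\rho_X$ with $d_f$. For a contraction of a Fano variety onto $\pr^1$, we prove that $\rho_X=d_f+1$ whenever the Mori cone of the very general fiber is generated by rational curves of anticanonical degree one (Th.~\ref{irred}). The method is the Mori program for the opposite of a prime divisor, as developed in \cite{Cas09,Cas12}.

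\medskip

Section \ref{secprel} contains notation and preliminary results. In Section \ref{secthree} we study $3$-folds fibered in del Pezzo surfaces, and in Section \ref{secsplit} we deduce the splitting theorem. Theorems \ref{main} and \ref{rational} are proved in Section \ref{secfibers}, and Th.~\ref{five} and Cor.~\ref{seven} in Section \ref{secline}. Section \ref{secex} contains examples and two open questions.

\section{Notation and preliminaries}\label{secprel}
\noindent We work over $\C$, except when dealing with generic fibers, and we follow the terminology of \cite{KM98}. Del Pezzo surfaces are smooth. A {\bf contraction} is a projective morphism $f\colon X\to Y$ of normal quasi-projective varieties with $f_*\ol_X=\ol_Y$. An open subset is {\bf big} if its complement has codimension $\geq 2$, and a birational map is {\bf small} if it is an isomorphism between big open subsets.

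For $X$ projective, $\N(X)$ and $\Nu(X)$ are the real vector spaces of one-cycles and of Cartier divisors modulo numerical equivalence, and $\NE(X)$ is the cone of curves. For a closed subset $Z\subset X$, we denote by $\N(Z,X)\subset\N(X)$ the linear span of the classes of curves in $Z$.

\begin{lemma}\label{df}
Let $f\colon X\to Y$ be a $K$-negative contraction with $X$ smooth and projective, and $F$ a general fiber. Then $d_f=\dim\N(F,X)$. If $Y=\pr^1$ and all fibers are irreducible, then $\rho_X=d_f+1$.
\end{lemma}
\begin{proof}
(Compare \cite[Lemma 3.5]{Cas25}.) Let $X_\eta$ be the generic fiber. The restriction $\Pic(X)\to\Pic(X_\eta)$ is surjective, and its kernel is generated by the prime divisors not dominating $Y$. Since the smooth fibers are Fano, a line bundle is in this kernel if and only if it is numerically trivial on $F$. Both statements follow.
\end{proof}

\begin{prg}[\em Mori programs and anticanonical models]\label{mmp}
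Let $f\colon X\to Y$ be a $K$-negative contraction with $X$ smooth and projective; $Y$ may be a point. By \cite{BCHM10}, for every divisor $M$ we can run an $M$-MMP over $Y$ with scaling of $-K_X$. It ends either with a model where $M$ is semiample over $Y$, or with an $M$-negative contraction of fiber type.

Let $X\dasharrow X_1$ be a small map over $Y$, with $X_1$ projective and $\Q$-factorial, and let $g_1\colon X_1\to T$ be a contraction over $Y$. Then $X_1$ is of Fano type over $Y$, hence over $T$, and by \cite{BCHM10} we can form
$$g\colon X':=\Proj_T\bigoplus_{m\geq 0}(g_1)_*\ol_{X_1}(-mK_{X_1})\longrightarrow T.$$
Since $-K_X$ is $f$-ample, the map $X\dasharrow X'$ is birational and contracts no divisor. Thus it is small, and $g$ is a $K$-negative contraction. We call $g$ the {\bf anticanonical model} of the map $X\dasharrow T$.
\end{prg}

\begin{lemma}\label{sing}
In the setting of \ref{mmp}, we have $\codim\Sing(X')\geq 4$, and there is a closed subset $A\subset X'$ with $\codim A\geq 3$ such that $X'\dasharrow X$ is an open immersion on $X'\smallsetminus A$.
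\end{lemma}
\begin{proof}
Let $p\colon\wi{X}\to X$ and $q\colon\wi{X}\to X'$ be a common resolution. The two maps have the same exceptional divisors. Write
$$q^*(-K_{X'})=p^*(-K_X)+\Lambda,$$
with $\Lambda$ exceptional, and set $A:=q(\Supp\Lambda)$. As $-\Lambda$ is $q$-nef, the negativity lemma \cite[Lemma 3.39]{KM98} gives $\Lambda\geq 0$ and $\Supp\Lambda=q^{-1}(A)$.

If $x\notin A$, then $p^*(-K_X)$ is numerically trivial on $q^{-1}(x)$, so $p$ contracts this fiber to a point. Hence $X'\dasharrow X$ is a morphism on $X'\smallsetminus A$. It contracts no divisor and $X$ is smooth, so it is an open immersion.

We have $K_{\wi{X}}=q^*K_{X'}+\Theta$, where $\Theta=K_{\wi{X}/X}+\Lambda$. Every exceptional divisor has coefficient $\geq 1$ in $\Theta$, and those in $q^{-1}(A)$ have coefficient $>1$. Therefore $X'$ is terminal, and every exceptional divisor over $X'$ with center in $A$ has discrepancy $>1$. A terminal variety is smooth in codimension $2$, and the blow-up of a subvariety of codimension $2$ gives a divisor with discrepancy $1$. Hence $\codim A\geq 3$.

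Let $W\subset X'$ be a general $3$-dimensional linear section. Restricting the formula for $K_{\wi{X}}$ to $q^{-1}(W)$, we see that $W$ is terminal and that every divisor over a point of $A\cap W$ has discrepancy $>1$. On the other hand, over a singular point of a terminal $3$-fold there is a divisor with discrepancy $\leq 1$, by \cite{Kaw92,Mar96}. So $W$ is smooth. Then $X'$ is smooth along $W$, which gives $\codim\Sing(X')\geq 4$.
\end{proof}

\begin{thm}\label{onedim}
Let $\sigma\colon X\to Z$ be a $K$-negative contraction, not an isomorphism, whose fibers have dimension $\leq 1$.
\begin{enumerate}[$(a)$]
\item {\em (\cite[Th.~1.2]{Wis91}, \cite[\S 4]{AW98})} If $X$ is smooth, then $Z$ is smooth, and $\sigma$ is either a conic bundle or the blow-up of a smooth subvariety of codimension $2$.
\item {\em (\cite[Lemma 1.1]{Ish91})} Suppose that $X$ is projective with canonical singularities and that $\sigma$ is birational. If $C$ is an irreducible curve contracted by $\sigma$ and containing a Gorenstein point of $X$, then $-K_X\cdot C\leq 1$.
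\end{enumerate}
\end{thm}

\begin{thm}[\cite{Tak03}]\label{takayama}
If $f\colon X\to Y$ is a $K$-negative contraction and $X$ is smooth, then $\pi_1(X)\to\pi_1(Y)$ is an isomorphism.
\end{thm}

\begin{lemma}\label{products}
Let $V_1,V_2$ be normal projective varieties with $H^1(V_i,\ol)=0$, and suppose that $V_1\times V_2\cong P_1\times P_2$. Then there are decompositions $V_i\cong V_{i1}\times V_{i2}$ and $P_j\cong V_{1j}\times V_{2j}$, compatible with the projections.
\end{lemma}
\begin{proof}
We have $\Pic(V_1\times V_2)=\Pic(V_1)\oplus\Pic(V_2)$. The projection onto $P_j$ is the contraction defined by a semiample line bundle, so it is a product of contractions $V_i\to V_{ij}$. The product of the two maps $V_i\to V_{i1}\times V_{i2}$ is an isomorphism, hence so is each of them.
\end{proof}

The {\bf Lefschetz defect} $\delta_X$ of a smooth Fano variety $X$ is the maximum of $\codim\N(D,X)$ over all prime divisors $D\subset X$.

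\begin{thm}[\cite{Cas12}, Th.~1.1]\label{defect}
If $\delta_X\geq 4$, then $X\cong S\times Z$, where $S$ is a del Pezzo surface with $\rho_S=\delta_X+1$.
\end{thm}

\begin{lemma}\label{lines}
Let $F$ be a smooth Fano $4$-fold with $\rho_F\geq 7$. Then either $F\cong S\times S'$ with $S,S'$ surfaces and $\rho_{S'}\leq 2$, or $\NE(F)$ is generated by rational curves of anticanonical degree one.
\end{lemma}
\begin{proof}
For a product of surfaces this is clear, because the Mori cone of a del Pezzo surface with $\rho\geq 3$ is generated by $(-1)$-curves. If $F$ is not such a product, then $\delta_F\leq 1$ by \cite[Th.~1.9]{Cas25}, and the target of any contraction of fiber type of $F$ has $\rho\leq\delta_F+2\leq 3$ by \cite[Lemma 2.16]{Cas25}. So every extremal ray is birational. If one of them has length $\geq 2$, then by the Ionescu--Wi\'sniewski inequality \cite[Th.~1.1]{Wis91} its contraction sends a divisor $D$ to a curve or a point. This gives $\dim\N(D,F)\leq 2$, against $\delta_F\leq 1$.
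\end{proof}

\section{Del Pezzo fibrations over a curve}\label{secthree}
\noindent In this section we prove the $3$-dimensional statement behind the splitting theorem. The argument is modelled on the study of conic bundles on Fano $3$-folds in \cite{MM83}.

\begin{proposition}\label{threefold}
Let $W$ be a smooth projective $3$-fold and $h\colon W\to C$ a $K$-negative contraction onto a curve, with $d_h\geq 5$. Then $h$ is a smooth morphism.
\end{proposition}

We first need a good model for a fibration defined on an open subset. The following is a relative version of the special rational contractions of \cite[\S 2]{Cas20}.

\begin{lemma}\label{model}
Let $f\colon X\to Y$ be a $K$-negative contraction with $X$ smooth and projective. Let $X_0\subset X$ be open, and $g_0\colon X_0\to T_0$ a contraction whose general fiber is contracted to a point by $f$.

Then there is an anticanonical model $g\colon X'\to T$ over $Y$, as in \ref{mmp}, which is birationally equivalent to $g_0$ and satisfies $\codim g(D)\leq 1$ for every prime divisor $D\subset X'$. If $\dim X=3$, then $X'=X$.
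\end{lemma}
\begin{proof}
Shrinking $T_0$, we may assume that $g_0$ is flat. Let $T_1$ be the normalization of the closure of the image of $T_0$ in the Hilbert scheme of $X$, and $\mathcal{U}\to T_1$ the induced flat family. The map $\mathcal{U}\to X$ is an isomorphism over $X_0$. By flatness, every prime divisor of $X$ has image of codimension $\leq 1$ under $X\dasharrow T_1$.

Let $M\subset X$ be the push-forward of the pull-back to $\mathcal{U}$ of a general very ample divisor of $T_1$. Then $|M|$ has no fixed component, so an $M$-MMP over $Y$ consists of flips. It yields a small map $X\dasharrow X_1$ and a contraction $X_1\to T$ over $Y$. The map $X\dasharrow T$ is given by $|k(M+f^*H)|$, with $H$ sufficiently ample on $Y$ and $k$ sufficiently divisible.

This linear system is trivial on the general fiber of $g_0$, and it has a subsystem defining $X\dasharrow T_1$. Hence $X\dasharrow T_1$ factors through a birational map $T\dasharrow T_1$. Moreover, for every prime divisor of $X$, the dimension of its image in $T$ is at least that of its image in $T_1$. So the anticanonical model of $X\dasharrow T$ has the required properties.

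If $\dim X=3$, then $X$ has no $K$-negative small contraction \cite{Mor82}. Thus no flip occurs, and $X'=X_1=X$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{threefold}]
By \cite[Lemma 4.2]{Cas25}, a del Pezzo surface with Picard number $\geq 5$ over a field of characteristic zero has a surjective morphism onto a curve. We apply this to the generic fiber $W_\eta$ of $h$, take the Stein factorization, and spread it out over an open subset of $C$. By Lemma \ref{model} we get a factorization
$$W\stackrel{\pi}{\longrightarrow}Z\longrightarrow C,$$
where $Z$ is a surface and all fibers of $\pi$ have dimension one. By Th.~\ref{onedim}$(a)$, $Z$ is smooth and $\pi$ is a conic bundle. The general fiber of $Z\to C$ is $\pr^1$.

Let $\Delta\subset Z$ be the discriminant curve. A point of $\Delta$ is smooth if and only if the fiber over it is a pair of distinct lines. Near such a point $W$ has equation $x_0^2+x_1^2+tx_2^2=0$, where $t$ is a local equation of $\Delta$; see \cite[Ch.~I]{Bea77}.

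\begin{prg}\label{Bi}
There are three smooth, irreducible connected components $B_1,B_2,B_3$ of $\Delta$, each dominating $C$.

Indeed $\Pic(W_\eta)\otimes\Q$ is generated by the canonical class, a fiber of $\pi$, and one component of each reducible fiber. Since $d_h\geq 5$, there are three irreducible curves $B_i\subset Z$, dominating $C$, such that $\pi^{-1}(B_i)$ has two components $E_i$ and $E_i'$. The general fiber over $B_i$ is $e_i+e_i'$, where
$$E_i\cdot e_i=-1,\quad E_i\cdot e_i'=1,\quad -K_W\cdot e_i=-K_W\cdot e_i'=1.$$
Thus $[e_i]$ and $[e_i']$ are linearly independent. Over any point of $B_i$, the two curves specialize to lines of the fiber, which are distinct because their classes are. Hence $\Delta$ is smooth along $B_i$.
\end{prg}

\begin{prg}
The map $Z\to C$ is a $\pr^1$-bundle.

Otherwise it has a reducible fiber; let $\Gamma$ be a component of it meeting $B_1$. Then $\Gamma^2<0$, and $\Gamma\not\subset\Delta$ by \ref{Bi}. So $D:=\pi^*\Gamma$ is a prime divisor, and it is not $h$-nef. Let $R$ be an extremal ray contracted by $h$ with $D\cdot R<0$. By \cite{Mor82} the contraction of $R$ is not small, so it sends $D$ to a curve or a point, and $\dim\N(D,W)\leq 2$. However $\N(D,W)$ contains $R$ and the independent classes $[e_1],[e_1']$, on which $D$ is zero. This is a contradiction.
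\end{prg}

\begin{prg}
Now $\Nu(Z)$ is a hyperbolic plane, whose isotropic lines are spanned by a fiber and by $K_{Z/C}$. If $B_1^2\neq 0$, then $[B_2]$ and $[B_3]$ lie in the non-isotropic line $B_1^{\perp}$, against $B_2\cdot B_3=0$. So $B_1^2=0$ and $B_1^{\perp}=\R[B_1]=\R[K_{Z/C}]$.

Every component $B$ of $\Delta$ has class in this line. Hence the components are pairwise disjoint, dominate $C$, and satisfy $(K_{Z/C}+B)\cdot B=0$. The last equality reads
$$2p_a(B)-2=\deg(B\to C)\,(2g(C)-2).$$
By the Hurwitz formula on the normalization, $B$ is smooth and \'etale over $C$.

So $\Delta$ is smooth and transversal to every fiber of $Z\to C$. The local equation of $W$ then shows that every fiber of $h$ is smooth.\qedhere
\end{prg}
\end{proof}

\section{Splitting off a del Pezzo surface}\label{secsplit}
\noindent In this section we prove the following.

\begin{thm}\label{split}
Let $f\colon X\to Y$ be a $K$-negative contraction with $X$ smooth and projective. Let $X_0\subset X$ be open, and $g_0\colon X_0\to T_0$ a contraction whose general fiber $S$ is a surface contracted to a point by $f$. Assume that $\dim\N(S,X)\geq 5$.

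Then there are a finite \'etale cover $\w{Y}\to Y$ and a $K$-negative contraction $Z\to\w{Y}$, with $Z$ smooth, such that $X\times_Y\w{Y}\cong S\times Z$ over $\w{Y}$. If $X$ is Fano, then $\w{Y}=Y$.
\end{thm}

\begin{prg}[\em Overview of the proof of Th.~\ref{split}]
We replace $g_0$ by the model $g\colon X'\to T$ of Lemma \ref{model}. We have little control on the flips leading to $X'$, but Lemma \ref{sing} ensures that the preimage of a general curve of $T$ is a smooth $3$-fold. By Prop.~\ref{threefold}, $g$ is smooth over a big open subset of $T$, and it becomes a product there once the monodromy is trivial. Finally $X$ is determined by its relative anticanonical algebra, which can be computed on a big open subset.
\end{prg}

\begin{proof}[Proof of Th.~\ref{split}]
By adjunction $S$ is a del Pezzo surface, and $\rho_S\geq 5$. We may assume that $n:=\dim X\geq 3$. Let $g\colon X'\to T$ be given by Lemma \ref{model}, let $\tau\colon T\to Y$ be the structure map, and let $A\subset X'$ be as in Lemma \ref{sing}. Since $\dim A<n-2=\dim T$, the general fiber of $g$ is disjoint from $A$, and we identify it with $S$.

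\begin{prg}
There is a big, smooth open subset $T^\circ\subset T$ over which $g$ is smooth.

Let $C\subset T$ be the intersection of $n-3$ general very ample divisors, and $W:=g^{-1}(C)$. Then $C$ is a smooth curve in the smooth locus of $T$. By Lemma \ref{sing} and Bertini's theorem, $W$ is a smooth $3$-fold disjoint from $\Sing(X')$. By adjunction, the contraction $W\to C$ is $K$-negative.

The transform of any divisor of $X$ is Cartier near $W$, hence
$$\dim\N(S,W)\geq\dim\N(S,X)\geq 5.$$
By Lemma \ref{df} and Prop.~\ref{threefold}, all fibers of $g$ over $C$ are smooth surfaces. Therefore $g$ is smooth over a neighbourhood $T^\circ$ of $C$ in the smooth locus of $T$. This neighbourhood is big, because $C$ meets every divisor of $T$.
\end{prg}

\begin{prg}
Set $U:=g^{-1}(T^\circ)$. By Lemma \ref{model}, $U$ is big in $X'$. Thus $U\smallsetminus A$ is a big open subset of each of the smooth varieties $U$ and $X$. As $S$ is simply connected, Th.~\ref{takayama} gives
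$$\pi_1(T^\circ)\cong\pi_1(U)\cong\pi_1(X)\cong\pi_1(Y).$$
The monodromy action on $H^2(S,\Z)$ has finite image, since it fixes $K_S$ and the lattice $K_S^{\perp}$ is definite. Its kernel defines a finite \'etale cover $\w{Y}\to Y$. If $X$ is Fano, then it is simply connected, and $\w{Y}=Y$.

We pull back $X$, $X'$, and $T$ to $\w{Y}$. From now on we can thus assume that the monodromy is trivial.
\end{prg}

\begin{prg}
We have $U\cong S\times T^\circ$ over $T^\circ$.

Write $S$ as the blow-up of $\pr^2$ at $k\geq 4$ points. All fibers of $U\to T^\circ$ are del Pezzo surfaces, and in each of them the $k$ exceptional classes are represented by unique, pairwise disjoint $(-1)$-curves. Contracting these in family, we present $U$ as the blow-up of a smooth $\pr^2$-fibration $P\to T^\circ$ along disjoint sections $p_1,\dotsc,p_k$, with no three collinear in any fiber.

There is a unique isomorphism $P\cong\pr^2\times T^\circ$ sending $p_1,\dotsc,p_4$ to the standard frame. Each remaining section is then a morphism from $T^\circ$ to $\pr^2\smallsetminus\overline{p_1p_2}\cong\mathbb{A}^2$. It is constant, because $T^\circ$ is big in a normal projective variety.
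\end{prg}

\begin{prg}
We have shown that $X$ and $S\times T$ have isomorphic big open subsets, over $Y$. Hence there is an isomorphism of graded $\ol_Y$-algebras
$$\bigoplus_{m\geq 0}f_*\ol_X(-mK_X)\cong\bigoplus_{m\geq 0}H^0(S,-mK_S)\otimes\tau_*\ol_T(-mK_T).$$
Evaluating at a point of $S$ outside the base locus of $|-K_S|$, we see that $\mathcal{B}:=\bigoplus_m\tau_*\ol_T(-mK_T)$ is a quotient of this algebra, so it is finitely generated. Set $Z:=\Proj_Y\mathcal{B}$. Since $-K_X$ is $f$-ample and $-K_S$ is ample, taking $\Proj_Y$ gives $X\cong S\times Z$ over $Y$. It follows that $Z$ is smooth and that $Z\to Y$ is a $K$-negative contraction.\qedhere
\end{prg}
\end{proof}

\section{Contractions with fibers of dimension at most $4$}\label{secfibers}
\noindent In this section we prove Theorems \ref{main} and \ref{rational}. If $K$ is the function field of a complex variety, its algebraic closure $\bar K$ is isomorphic to $\C$ as a field. So results on complex Fano varieties apply to geometric generic fibers, and we have to descend them to $K$.

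\begin{lemma}\label{descent}
Let $V$ be a smooth Fano variety over $K$. Suppose that $V_{\bar K}\cong S\times P$, where $S$ is a surface with $\rho_S\geq 3$, $\dim P\leq 2$, and $\rho_P<\rho_V$. Then the decomposition is defined over $K$, namely $V\cong S_K\times P_K$, and $\rho_V=\rho_{S_K}+\rho_{P_K}$.
\end{lemma}
\begin{proof}
The surface $S$ is not a product of curves. By Lemma \ref{products}, each element of $\operatorname{Gal}(\bar K/K)$ either preserves or exchanges the two summands of $\Nu(V_{\bar K})=\Nu(S)\oplus\Nu(P)$. If some element exchanges them, then an invariant class is determined by its component in $\Nu(P)$, against $\rho_P<\rho_V$.

Hence the pull-backs of $-K_S$ and $-K_P$ are invariant. Suitable multiples of them come from line bundles on $V$, and these define the two projections over $K$. The last equality follows by taking invariants in the direct sum.
\end{proof}

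\begin{remark}\label{apply}
Let $f\colon X\to Y$ be a $K$-negative contraction with $X$ smooth and projective, and let $h\colon X'\to Y'$ be an anticanonical model over $Y$ as in \ref{mmp}, for instance $h=f$. Suppose that the generic fiber of $h$ is smooth and isomorphic to $S_K\times P_K$, where $S_K$ is a surface with $\rho_{S_K}\geq 5$ and $P_K$ may be a point. Then Th.~\ref{split} applies to $f$.

Indeed the projection onto $P_K$ spreads out to a contraction of an open subset of $X'$, whose general fiber $S$ is a surface lying over a point of $Y$. This fiber avoids the set $A$ of Lemma \ref{sing}, which has codimension $\geq 3$. Shrinking the base, we get a contraction $g_0$ of an open subset of $X$. The pull-back of every line bundle on $S_K$ extends to $X$, and $\Pic(S_K)\to\Pic(S)$ is injective. Therefore $\dim\N(S,X)\geq 5$.
\end{remark}

\begin{proof}[Proof of Th.~\ref{main}]
Let $V$ be the generic fiber of $f$. By Th.~\ref{source}, $V_{\bar K}$ is a product of two del Pezzo surfaces. One of them has $\rho\geq 5$, and both have $\rho\leq 9<\rho_V$. By Lemma \ref{descent}, $V$ is a product of two surfaces over $K$, whose Picard numbers add up to $d_f\geq 10$. One of these numbers is at least $5$, so Rem.~\ref{apply} and Th.~\ref{split} give $X\times_Y\w{Y}\cong S\times Z$, with $\w{Y}=Y$ if $X$ is Fano.

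Let $S'$ be a general fiber of $Z\to\w{Y}$. By Lemma \ref{df} we have
$$d_f\leq\dim\N(S\times S',S\times Z)=\rho_S+\dim\N(S',Z).$$
If $d_f>13$, then $\dim\N(S',Z)\geq 5$. In this case we apply Th.~\ref{split} again, with $Z\to\w{Y}$ in the role of both $f$ and $g_0$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{rational}]
Let $X'\to Y$ be the anticanonical model of $f$, and $V$ its generic fiber. Then $V$ is smooth: this follows from Lemma \ref{sing} if $r\leq 3$, and it is assumed if $r=4$. (If $f$ is regular and proper on an open subset of $X$, its generic fiber is smooth and Fano, and so coincides with $V$.) Small maps preserve the class group, hence $\rho_V=d_f$.

In case $(i)$, $V$ is a surface with $\rho_V\geq 5$. In case $(ii)$ we have $V_{\bar K}\cong S\times\pr^1$ by \cite{MM81}, and Lemma \ref{descent} gives a factor $S_K$ of $V$ with $\rho_{S_K}=d_f-1\geq 5$. In case $(iii)$ we get a factor with $\rho_{S_K}\geq 5$ as in the previous proof. We conclude by Rem.~\ref{apply} and Th.~\ref{split}, applied to the contraction of $X$ to a point.
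\end{proof}

\section{Fano varieties with a contraction onto $\pr^1$}\label{secline}
\noindent In this section we prove the following result, and we deduce Th.~\ref{five} and Cor.~\ref{seven}.

\begin{thm}\label{irred}
Let $X$ be a smooth Fano variety and $f\colon X\to\pr^1$ a contraction of fiber type. Suppose that, for a very general fiber $F$, the cone $\NE(F)$ is generated by rational curves of anticanonical degree one. Then every fiber of $f$ is irreducible, and $\rho_X=d_f+1$.
\end{thm}

\begin{prg}[\em Overview of the proof of Th.~\ref{irred}]
Assume that there is a reducible fiber. An extremal ray not contracted by $f$ gives a prime divisor $E$ dominating $\pr^1$, with $\N(E,X)\subsetneq\N(X)$. A Mori program for $-E$ over $\pr^1$ shows that some component $G$ of the reducible fiber is a $\pr^1$-bundle. We then specialize into $G$ a curve of anticanonical degree one meeting $E$, and we find that the limit must have degree at least two.
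\end{prg}

\begin{proof}[Proof of Th.~\ref{irred}]
By Lemma \ref{df} it is enough to prove the first statement. Suppose that $F_0:=f^{-1}(0)$ is reducible.

\begin{prg}\label{horizontal}
Let $R$ be an extremal ray with $F\cdot R>0$, $\sigma$ its contraction, $E$ its locus, and $e$ a curve with class in $R$. The map $f$ is finite on the fibers of $\sigma$, so by Th.~\ref{onedim}$(a)$ either $E=X$ or $E$ is a prime divisor. Since $\sigma(E\cap F)=\sigma(E)$, we have
$$\N(E,X)=\R[e]+\N(E\cap F,X).$$
For a component $D$ of $F_0$, set
$$M_D:=D-\frac{D\cdot e}{F\cdot e}\,F.$$
This $\Q$-divisor is zero on $e$ and on the curves in $F$, so it is numerically trivial on $E$. In particular $D$ is numerically trivial on $E\cap F_0$.

Fix one component $D$ and write $M:=M_D$. As $F_0$ is connected and reducible, it contains a curve on which $D$ is positive. Thus $M\not\equiv 0$, and $E$ is a prime divisor.
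\end{prg}

\begin{prg}\label{program}
We run a $(-E)$-MMP over $\pr^1$ with scaling of $-K_X$. Since $E$ dominates $\pr^1$, it ends with a contraction of fiber type:
$$X=X_0\dasharrow X_1\dasharrow\cdots\dasharrow X_k\longrightarrow Z.$$
For $i=0,\dotsc,k$, let $R_i$ be the ray contracted or flipped in $X_i$, and let $E_i$, $M_i$ be the push-forwards of $E$, $M$. We have $E_i\cdot R_i>0$, so $E$ is never contracted. Because of the scaling, $(E_i+\mu_iK_{X_i})\cdot R_i=0$ for some $\mu_i>0$. Thus $R_i$ is $K$-negative, and every $X_i$ is terminal.

Set $A_0:=\emptyset$. Let $A_{i+1}\subset X_{i+1}$ be the union of the transform of $A_i$ and of the flipped locus, or of the image of the exceptional divisor. Then $X_i\smallsetminus A_i$ is isomorphic to an open subset of $X$. As in \cite{Cas09,Cas12}, we have:
\begin{enumerate}[$(a)$]
\item $A_i\subset E_i$;
\item if an irreducible curve $C\not\subset A_i$ meets $A_i$, then $-K_{X_i}\cdot C>1$.
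\end{enumerate}
Property $(a)$ holds by induction, because contracted curves meet $E_i$, and flipped curves are $E_{i+1}$-negative. For $(b)$, the transform of $C$ in $X$ has anticanonical degree $\geq 1$. By the negativity lemma, this degree does not decrease at any step, and it increases strictly when the curve meets the flipped locus or the image of the exceptional divisor.
\end{prg}

\begin{prg}\label{bundle}
Some component $G$ of $F_0$ is a $\pr^1$-bundle $G\to B$, with fiber $e'$, such that $G\cdot e'=-1$, $E\cdot e'>0$, and $E$ contains no fiber.

If $M_j\cdot R_j=0$ for all $j<i$, then $M$ and $M_i$ have the same pull-back to a common resolution, and $M_i$ is numerically trivial on $E_i$. Suppose that $M_j\cdot R_j=0$ for all $j\leq k$. Then $M_k$ is numerically a pull-back from $Z$, and it is trivial on $E_k$, which surjects onto $Z$. This gives $M_k\equiv 0$ and $M\equiv 0$, a contradiction.

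So there is a first index $i$ with $M_i\cdot R_i\neq 0$. The curves in $R_i$ lie in fibers over $\pr^1$ and meet the transform of $D$. Hence they lie over $0$, and $R_i$ is birational. None of them is contained in $E_i$, where $M_i$ is numerically trivial. Since $E_i\cdot R_i>0$, the contraction of $R_i$ has fibers of dimension $\leq 1$.

By \ref{program}$(a)$, no curve in $R_i$ is contained in $A_i$. By Th.~\ref{onedim}$(b)$ and \ref{program}$(b)$, the locus of $R_i$ is then disjoint from $A_i$. We can therefore view it inside $X$, and the claim follows from Th.~\ref{onedim}$(a)$ applied to $X_i\smallsetminus A_i$.
\end{prg}

\begin{prg}\label{limit}
There is a rational curve $\ell\subset G$ with $-K_X\cdot\ell=1$, $G\cdot\ell=0$, and $E\cdot\ell>0$.

By \ref{horizontal}, $G$ is numerically trivial on $E\cap F_0$. Thus every irreducible component of $E\cap F_0$ meeting $G$ is contained in $G$, and $E\cap G$ is a non-empty union of connected components of $E\cap F_0$. For a small disc $\Omega\subset\pr^1$ around $0$, we can then write
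$$E\cap f^{-1}(\Omega)=E^+\sqcup E^-,$$
where $E^+$ and $E^-$ are closed analytic divisors in $f^{-1}(\Omega)$, and $E^+\cap F_0=E\cap G$ as sets.

For $t$ very general and close to $0$, $E^+$ cuts a non-zero effective divisor on $f^{-1}(t)$. By hypothesis there is a rational curve $\ell_t\subset f^{-1}(t)$ with $-K_X\cdot\ell_t=1$ and $E^+\cdot\ell_t>0$. By compactness of the Chow variety, a sequence of such curves with $t\to 0$ converges to a cycle $\ell$ supported in $F_0$. It has anticanonical degree one, so it is an integral rational curve. Moreover $G\cdot\ell=0$ and $E^+\cdot\ell>0$. Hence $\ell$ meets $G$, and so $\ell\subset G$. Finally $E^-\cap G=\emptyset$, which gives $E\cdot\ell=E^+\cdot\ell>0$.
\end{prg}

\begin{prg}
Since $G\cdot\ell=0$, the curve $\ell$ is not a fiber of $G\to B$. Pulling back this bundle to the normalization of $\ell$, we get a Hirzebruch surface $\Sigma$, a finite map $\nu\colon\Sigma\to G$, and a section $s\subset\Sigma$ mapping birationally onto $\ell$.

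By \ref{bundle}, $\nu^*E$ is an effective divisor, with positive degree on the fibers. Its support maps into $E\cap F_0$, so $\nu^*G\cdot\nu^*E=0$. We also have $\nu^*G\cdot s=0$ and $\nu^*G\not\equiv 0$. As $\rho_\Sigma=2$, it follows that $\nu^*E\equiv as$ with $a>0$. Then $as^2=E\cdot\ell>0$.

A section with positive self-intersection is numerically equivalent to the minimal section plus a positive integral number of fibers. Since $\nu^*(-K_X)$ is ample, we get $-K_X\cdot\ell\geq 2$. This contradicts \ref{limit}.\qedhere
\end{prg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{five}]
Taking the Stein factorization, we get a contraction $f\colon X\to\pr^1$. By Th.~\ref{defect} we may assume that $\delta_X\leq 3$. Then Lemma \ref{df} gives $d_f\geq\rho_X-3\geq 8$, and we can apply Lemma \ref{lines} to the geometric generic fiber.

Suppose that this fiber is $S\times S'$ with $\rho_{S'}\leq 2$. By Lemma \ref{descent} the generic fiber has a factor $S_K$ with $\rho_{S_K}\geq d_f-2\geq 6$, and we conclude by Rem.~\ref{apply} and Th.~\ref{split}.

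Otherwise the Mori cone of the geometric generic fiber, and hence that of the very general fiber, is generated by rational curves of anticanonical degree one. Then $d_f=\rho_X-1>9$ by Th.~\ref{irred}, and we conclude by Th.~\ref{main}.

The last assertions follow from $\rho_S\leq 9$ and from \cite{MM81} applied to the Fano $3$-fold $Z$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{seven}]
Let $f\colon X\to Y$ be the contraction. If $\dim Y=1$, then $n=5$ and we apply Th.~\ref{five}. In the other cases we may assume that $\delta_X\leq 3$ by Th.~\ref{defect}. Then $\rho_Y\leq\dim\N(f(D),Y)+3$ for every prime divisor $D\subset X$.

If $\dim Y=2$, we take $D$ over an irreducible curve, and get $\rho_Y\leq 4$.

Let $\dim Y=3$; we claim that $\rho_Y\leq 5$. We may assume that $\rho_Y\geq 3$. Consider an elementary contraction of $Y$. If it is not small, then $Y$ contains an irreducible surface $B$ with $\dim\N(B,Y)\leq 2$, and we take $D$ over $B$. If it is small, its ray is the image of an extremal ray of $\NE(X)$, whose contraction is birational with fibers of dimension $\leq 1$. By Th.~\ref{onedim}$(a)$ the locus of this ray is a prime divisor $D$, and $f(D)$ is a curve. This proves the claim.

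Now $d_f=\rho_X-\rho_Y$ is at least $6$ if $n=5$, at least $9$ if $n=6$ and $\dim Y=3$, and at least $10$ in the two remaining cases. Hence Th.~\ref{rational} applies.
\end{proof}

\section{Examples and questions}\label{secex}
\noindent We use Lemma \ref{products} to read off the factors of a product.

\begin{example}[the thresholds for $4$-dimensional fibers]\label{exsharp}
Let $V$ be the Fano model of the blow-up of $\pr^4$ at eight general points \cite{CCF19}. It has $\rho_V=9$ and is not a product. The projection $V\times\pr^m\to\pr^m$ shows that Th.~\ref{main} fails for $d_f=9$, in every dimension. The $5$-fold $V\times\pr^1$ has $\rho=10$ and no surface as a factor, so Th.~\ref{five} is optimal. If $S_6$ is the del Pezzo surface of degree $6$, then $V\times S_6$ and $V\times S_6\times\pr^1$ show that Cor.~\ref{seven} is optimal for $n=6,7$.
\end{example}

\begin{example}[the other thresholds]
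Let $X_m$ be the blow-up of $\pr_{\pr^m}(\ol\oplus\ol\oplus\ol(1))$ along the three sections given by the summands, with $m\geq 1$. It is a toric Fano variety with $\rho=5$, and $X_m\to\pr^m$ is a non-trivial $S_6$-bundle with $d_f=4$. So the thresholds in Th.~\ref{split} and Th.~\ref{rational}$(i)$ are optimal. The contraction of $X_1$ to a point does the same for Th.~\ref{rational}$(ii)$. If $S$ is a del Pezzo surface of degree one, then $S\times X_m\to\pr^m$ has $d_f=13$, and only one factor of the fiber splits off.
\end{example}

\begin{example}[ampleness and smoothness are needed]
Let $W$ be the blow-up of $\pr^2\times\pr^1$ along four sections over $\pr^1$, given by three fixed non-collinear points and by a point moving along a general line. Then $-K_W$ is nef and big over $\pr^1$, the generic fiber has $\rho=5$, and three fibers contain a $(-2)$-curve.

The map $W\times W\to\pr^1\times\pr^1$ has $d_f=10$, but some of its fibers have no del Pezzo surface as a factor. Thus in Th.~\ref{main} it is not enough that $-K_X$ be $f$-nef and $f$-big. Contracting the $(-2)$-curves in both factors, we see that the theorem also fails for $K$-negative contractions of varieties with Gorenstein terminal singularities.
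\end{example}

\begin{example}[the role of $d_f$]
Let $W\subset\pr^3\times\pr^1$ be a smooth divisor of degree $(3,1)$. Then $W\times W$ is Fano with $\rho=4$, while the general fiber of $W\times W\to\pr^1\times\pr^1$ has $\rho=14$.

Next, let $Z$ be a Fano blow-up of a cubic $4$-fold along eight planes \cite{Sec26}. It is not a product, and the projection from one of the planes gives a contraction $Z\to\pr^2$. Then $Z\times Z\to\pr^2\times\pr^2$ has relative Picard number $16$, and $Z\times Z$ has no surface as a factor.

So in Th.~\ref{main} one cannot replace $d_f$ by the Picard number of the general fiber, nor by $\rho_X-\rho_Y$.
\end{example}

\begin{question}\label{q5}
Is every smooth Fano $5$-fold with $\rho>10$ the product of a surface and a $3$-fold?
\end{question}

\begin{question}
Does Th.~\ref{rational}$(iii)$ hold without the assumption that the general fiber is smooth?
\end{question}

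\begin{thebibliography}{BCHM10}

\bibitem[AW98]{AW98} M.~Andreatta and J.A.~Wi\'sniewski, \emph{On contractions of smooth varieties}, J.\ Algebraic Geom.\ \textbf{7} (1998), 253--312.

\bibitem[Bea77]{Bea77} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{10} (1977), 309--391.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010), 405--468.

\bibitem[Cas08]{Cas08} C.~Casagrande, \emph{Quasi-elementary contractions of Fano manifolds}, Compos.\ Math.\ \textbf{144} (2008), 1429--1460.

\bibitem[Cas09]{Cas09} C.~Casagrande, \emph{On Fano manifolds with a birational contraction sending a divisor to a curve}, Michigan Math.\ J.\ \textbf{58} (2009), 783--805.

\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{45} (2012), 363--403.

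\bibitem[Cas20]{Cas20} C.~Casagrande, \emph{Fano $4$-folds with rational fibrations}, Algebra Number Theory \textbf{14} (2020), 787--813.

\bibitem[Cas24]{Cas24} C.~Casagrande, \emph{Fano $4$-folds with $b_2>12$ are products of surfaces}, Invent.\ Math.\ \textbf{236} (2024), 1--16.

\bibitem[Cas25]{Cas25} C.~Casagrande, \emph{Towards the classification of Fano $4$-folds with $b_2\geq 7$}, arXiv:2508.21207.

\bibitem[CCF19]{CCF19} C.~Casagrande, G.~Codogni, and A.~Fanelli, \emph{The blow-up of $\pr^4$ at $8$ points and its Fano model, via vector bundles on a del Pezzo surface}, Rev.\ Mat.\ Complut.\ \textbf{32} (2019), 475--529.

\bibitem[CS24]{CS24} C.~Casagrande and S.A.~Secci, \emph{Classifying Fano $4$-folds with a rational fibration onto a $3$-fold}, arXiv:2408.10337.

\bibitem[Ish91]{Ish91} S.~Ishii, \emph{Quasi-Gorenstein Fano $3$-folds with isolated non-rational loci}, Compos.\ Math.\ \textbf{77} (1991), 335--341.

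\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{The minimal discrepancy coefficients of terminal singularities in dimension three}, appendix to V.V.~Shokurov, \emph{Three-dimensional log flips}, Izv.\ Ross.\ Akad.\ Nauk Ser.\ Mat.\ \textbf{56} (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mar96]{Mar96} D.~Markushevich, \emph{Minimal discrepancy for a terminal cDV singularity is $1$}, J.\ Math.\ Sci.\ Univ.\ Tokyo \textbf{3} (1996), 445--456.

\bibitem[Mor82]{Mor82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann.\ of Math.\ \textbf{116} (1982), 133--176.

\bibitem[MM81]{MM81} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq 2$}, Manuscripta Math.\ \textbf{36} (1981), 147--162; erratum, \textbf{110} (2003), 407.

\bibitem[MM83]{MM83} S.~Mori and S.~Mukai, \emph{On Fano $3$-folds with $B_2\geq 2$}, Algebraic varieties and analytic varieties, Adv.\ Stud.\ Pure Math.\ \textbf{1}, 1983, 101--129.

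\bibitem[Rom19]{Rom19} E.A.~Romano, \emph{Non-elementary Fano conic bundles}, Collect.\ Math.\ \textbf{70} (2019), 33--50.

\bibitem[Sec26]{Sec26} S.A.~Secci, \emph{The blow-up of the cubic fourfold along eight planes is Fano}, arXiv:2610.25532.

\bibitem[Tak03]{Tak03} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat.\ J.\ Math.\ \textbf{14} (2003), 825--836.

\bibitem[Wi\'s91]{Wis91} J.A.~Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J.\ Reine Angew.\ Math.\ \textbf{417} (1991), 141--157.

\end{thebibliography}

\end{document}
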